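\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,latexsym}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\ep}{\varepsilon}
\newcommand{\ad}{\mathop{\rm ad}\nolimits}
\newcommand{\eop}{\hspace*{\fill} $\Box$\medskip}

\begin{document}
\begin{center}
{\Large Boundary solutions of the classical Yang--Baxter equation
with carriers of maximal rank.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{7mm}

\begin{abstract}
Gerstenhaber and Giaquinto asked which skew-symmetric solutions of the
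classical Yang--Baxter equation on a complex simple Lie algebra are limits
of solutions of the modified equation. We answer this question for all
solutions whose carrier has maximal rank, and for all solutions on $\fsl_3$.
We also prove that $\fsl_2$ is the only simple Lie algebra on which every
solution is such a limit.
\end{abstract}
\vspace{6pt}

Every structure of a Lie bialgebra \cite{Dr} on a complex simple Lie algebra
$\fg$ is given by an element $r\in\Lambda^2\fg$ that satisfies either the
classical Yang--Baxter equation or the modified one. Solutions of the modified
equation were classified by Belavin and Drinfeld \cite{BD} in terms of the root
system. Solutions of the classical equation correspond to subalgebras
$\fq\subseteq\fg$ with a non-degenerate 2-cocycle \cite{BD,St}, and $\fq$ is
called the carrier of the solution. No explicit list of them can be expected,
since it would include all abelian subalgebras of even dimension.

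For this reason Gerstenhaber and Giaquinto \cite{GG} singled out the
\emph{boundary solutions}, those solutions of the classical equation that are
limits of solutions of the modified one, and posed the problem of describing
them. The hope for a description by means of Belavin--Drinfeld triples is
expressed again in \cite{Gi,J2}.

The known results are mainly constructions of particular families. A boundary
solution carried by the stabilizer of a line in $\fsl_n$ was found in
\cite{GG}. Johnson \cite{J1,J2} obtained boundary solutions carried by the
stabilizer of an $i$-dimensional subspace for $n\equiv\pm1\pmod i$ and for
$(i,n)=(5,12)$. Quantizations of some boundary solutions were given in
\cite{GG2}. In the opposite direction, it was shown in \cite{GG} that
non-boundary solutions exist if $\fg$ is classical and of large rank. That proof
is a count of dimensions and applies to a generic element of the exterior square
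of a large abelian subalgebra.

In \cite{Gon}, Goncharov described the bialgebra structures on the simple non-Lie
Malcev algebra by means of the following alternative. The Drinfeld double of a
simple algebra either is a direct sum of two copies of this algebra, or has a
radical with zero square, and the second case is that of skew-symmetric solutions
of the classical equation. For Lie algebras the two doubles are $\fg\oplus\fg$ and
$\fg[\ep]$, $\ep^2=0$. The Lagrangian subalgebras of the former were classified by
Karolinsky \cite{Kar} (see also \cite{EL}), and those of the latter are described
in \cite{St,KS}.

Here we regard the two doubles as the generic and the special fibre of one family.
A solution is then a boundary solution exactly when its Lagrangian subalgebra can
be moved from the special fibre to the generic one. If the carrier contains a
regular semisimple element, every such deformation can be brought to a
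Belavin--Drinfeld form with respect to a \emph{fixed} Cartan subalgebra
(Theorem~1). This gives obstructions as well as constructions.

The main result, Theorem 2, solves the problem for carriers of maximal rank in an
arbitrary simple Lie algebra. Such a solution is a boundary solution if and only if
the reductive part of its carrier is the centralizer of a semisimple element of the
adjoint group, and the nilpotent part is the intersection of the nilradicals of two
parabolic subalgebras containing the reductive part. In particular, the answer does
not depend on the cocycle. For $\fsl_n$ the condition says that a certain partially
ordered set is an intersection of two linear orders. We also prove that the
Jordanian solution attached to a principal $\fsl_2$-triple is not a boundary
solution whenever the rank of $\fg$ is at least two (Theorem~3), and we find all
non-boundary solutions on $\fsl_3$ (Theorem~4).

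The problem is not solved here in full generality. For other carriers with a regular
semisimple element we have the criterion of Theorem~1 but no closed form. Carriers
without such elements are treated only for $\fsl_3$.

\begin{center}
{\bf \S 1. Definitions and Preliminaries}
\end{center}

Throughout, $\fg$ is a finite-dimensional complex simple Lie algebra with Killing
form $\langle\,,\rangle$, $\fh$ is a Cartan subalgebra, $\Phi$ is the root system,
and $\fg_\alpha=\CC e_\alpha$ are the root spaces. Define $h_\alpha\in\fh$ by
$\langle h_\alpha,x\rangle=\alpha(x)$. The Killing form is positive definite on the
real span $\fh_{\mathbb R}$ of the elements $h_\alpha$. An element $x\in\fh$ is
\emph{regular} if $\alpha(x)\neq0$ for all $\alpha\in\Phi$. For a complex vector
space $V$ and a field $F\supseteq\CC$ we write $V_F=V\otimes F$.

A set $P\subseteq\Phi$ is \emph{closed} if $(P+P)\cap\Phi\subseteq P$. We will use
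the following standard fact \cite[Ch.~VI, \S1.7; Ch.~VIII, \S3.4]{Bou}. If $P$ is
closed and $P\cup(-P)=\Phi$, then $\fh+\sum_{\alpha\in P}\fg_\alpha$ is a parabolic
subalgebra. Moreover, $P=\{\alpha\mid\alpha(x)\geq0\}$ for some
$x\in\fh_{\mathbb R}$, the roots of the nilradical are the $\alpha$ with
$-\alpha\notin P$, and $P\cap(-P)$ is the root subsystem generated by a subset of a
base of $\Phi$.

By means of the Killing form we identify $\Lambda^2\fg$ with the space of
skew-symmetric operators on $\fg$. For such an operator $R$ consider the equation
\begin{equation}\label{YB}
[Rx,Ry]-R([Rx,y]+[x,Ry])=-t^2[x,y],\qquad x,y\in\fg .
\end{equation}
For $t=0$ it is the classical Yang--Baxter equation, and for $t\in\CC^*$ it is the
modified one \cite{STS}. The word \emph{solution} without further qualification will
mean a non-zero skew-symmetric solution of \eqref{YB} with $t=0$.

\medskip
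{\bf Definition} \cite{GG}{\bf .} A solution $R$ is called a \emph{boundary solution}
if it lies in the closure of the set of all skew-symmetric operators that satisfy
\eqref{YB} for some $t\neq0$.
\medskip

This set is a constructible cone. Hence it does not matter whether we take the Zariski
closure or the usual one, or whether we pass to the projective space as in \cite{GG}.
Clearly, a solution that is a limit of boundary solutions is a boundary solution.

The \emph{carrier} of a solution $R$ is $\fq=R(\fg)$. It is a subalgebra, and the
formula $\omega(Rx,z)=\langle x,z\rangle$, where $x\in\fg$ and $z\in\fq$, defines a
non-degenerate 2-cocycle on it. In this way solutions correspond bijectively to pairs
$(\fq,\omega)$ of a non-zero subalgebra and a non-degenerate 2-cocycle \cite{BD,St}.

Let $F$ be a commutative $\CC$-algebra and $t\in F$. Consider the Lie algebra
$$
\fg\otimes F[\ep]/(\ep^2-t^2)
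$$
over $F$ with the invariant form
$$
Q(x+\ep y,\,x'+\ep y')=\langle x,y'\rangle+\langle y,x'\rangle .
$$
A subspace is \emph{Lagrangian} if it coincides with its orthogonal complement. For an
$F$-linear operator $R$ on $\fg\otimes F$ put
$$
L_R=\{Rx+\ep x\mid x\in\fg\otimes F\}.
$$
Then $L_R$ is isotropic if and only if $R$ is skew-symmetric. Since
$$
[Rx+\ep x,Ry+\ep y]=[Rx,Ry]+t^2[x,y]+\ep([Rx,y]+[x,Ry]),
$$
$L_R$ is a subalgebra if and only if \eqref{YB} holds. When both conditions are
satisfied, our algebra is the Drinfeld double of the bialgebra defined by $R$.

If $F$ is a field and $t\neq0$, the double is semisimple. We identify it with
$\fg_F\oplus\fg_F$ by the mapping
\begin{equation}\label{split}
x+\ep y\longmapsto(x+ty,\ x-ty)
\end{equation}
and denote the two projections by $\pi_+$ and $\pi_-$. Then
$$
2tQ(a,b)=\langle\pi_+a,\pi_+b\rangle-\langle\pi_-a,\pi_-b\rangle .
$$

If $F=\CC$ and $t=0$, the double is $D_0=\fg\oplus\ep\fg$, with radical $\ep\fg$. For a
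subalgebra $\fq\subseteq\fg$ and a 2-cocycle $\omega$ on it, possibly degenerate, put
(cf.~\cite{St,KS})
$$
L(\fq,\omega)=\{x+\ep y\mid x\in\fq,\ y\in\fg,\
\langle y,z\rangle=\omega(x,z)\text{ for all }z\in\fq\}.
$$
The image of $L(\fq,\omega)$ in $D_0/\ep\fg=\fg$ is $\fq$, and its intersection with
$\ep\fg$ is $\ep\fq^\perp$. If $(\fq,\omega)$ corresponds to a solution $R$, then
$L(\fq,\omega)=L_R$.

\begin{center}
{\bf \S 2. Boundary solutions and limits of Lagrangian subalgebras.}
\end{center}

Let $\OO=\CC[[u]]$, $K=\CC((u))$, and let $t$ be a non-zero element of $u\OO$. Put
$$
E=\OO[\ep]/(\ep^2-t^2),\qquad D=\fg\otimes E .
$$
Then $D/uD=D_0$, while $D\otimes_\OO K=\fg_K\oplus\fg_K$ by \eqref{split}.

If $W$ is a $K$-subspace of $\fg_K\oplus\fg_K$, then $W\cap D$ is a direct summand of the
$\OO$-module $D$. Its image in $D_0$ is denoted by $\lim W$; the dimension of this image
is $\dim_KW$. Note that if $\fg=\bigoplus V_i$ and $W=\bigoplus W_i$ with
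$W_i\subseteq(V_i\oplus V_i)_K$, then $\lim W=\bigoplus\lim W_i$.

\medskip
{\bf Definition.} A pair $(\fq,\omega)$ of a subalgebra and a 2-cocycle on it is
\emph{deformable} if $L(\fq,\omega)=\lim W$ for some non-zero $t\in u\OO$ and some
Lagrangian subalgebra $W$ of $\fg_K\oplus\fg_K$.

\medskip
{\bf Lemma 1.} A solution $R$ is a boundary solution if and only if the corresponding
pair $(\fq,\omega)$ is deformable.

\textsc{Proof.} Let $X$ be the affine variety of all pairs $(R',t')$, where $R'$ is
skew-symmetric and satisfies \eqref{YB} with the parameter $t'\in\CC$. Let $X^\circ$ be
its open subset $t'\neq0$. By \eqref{YB}, if a sequence of such operators tends to $R$,
then the parameters tend to zero. So $R$ is a boundary solution if and only if
$(R,0)\in\overline{X^\circ}$.

Suppose that $(R,0)\in\overline{X^\circ}$. Take an irreducible curve in $X$ that passes
through this point and meets $X^\circ$, normalize it, and pass to the completion at a
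point over $(R,0)$. We get a skew-symmetric operator $R(u)$ on $\fg\otimes\OO$ with
$R(0)=R$ that satisfies \eqref{YB} for some non-zero $t\in u\OO$. The $K$-span $W$ of
$L_{R(u)}$ is a Lagrangian subalgebra, and $\lim W=L_R$.

Conversely, let $\lim W=L_R$. The mapping $W\cap D\to\fg\otimes\OO$, $x+\ep y\mapsto y$,
is bijective modulo $u$, and so it is bijective. Hence $W\cap D=L_{R(u)}$, where $R(u)$ is
skew-symmetric, satisfies \eqref{YB}, and $R(0)=R$. Let a polynomial $f$ vanish on
$X^\circ$. Then $t'f$ vanishes on $X$, and the Nullstellensatz gives $t\,f(R(u),t)=0$.
Thus $f(R(u),t)=0$, and putting $u=0$ we get $f(R,0)=0$. \eop

The ring $E$ is local and complete, with maximal ideal $I=(u,\ep)$, and
$I^2\subseteq uE$. For $Y\in\fg\otimes I$ the series $\exp(\ad Y)$ converges to an
$E$-linear automorphism of $D$. It preserves the $E$-bilinear extension of the Killing
form. Since $Q$ is the coefficient of $\ep$ in this extension, it preserves $Q$ too.

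\medskip
{\bf Lemma 2.} Let $\lim W=L(\fq,\omega)$, and let $Y\in\fg\otimes I$ be congruent to
$\ep y_0$ modulo $uD$, where $y_0\in\fg$. Then
$$
\lim\,\exp(\ad Y)W=L(\fq,\omega'),\qquad
\omega'(x,z)=\omega(x,z)+\langle y_0,[x,z]\rangle .
$$
In particular, deformability of $(\fq,\omega)$ depends only on $\fq$ and the cohomology
class of $\omega$.

\textsc{Proof.} The automorphism induced on $D_0$ sends $x+\ep y$ to
$x+\ep(y+[y_0,x])$, and $\langle[y_0,x],z\rangle=\langle y_0,[x,z]\rangle$. This proves
the formula. Every linear functional on $\fq$ has the form $\langle y_0,\cdot\rangle$, so
every coboundary is obtained in this way. \eop

{\bf Lemma 3.} Let $\alpha\in\Phi$, and let $U$ be a non-zero subspace of
$(\fg_\alpha\oplus\fg_\alpha)_K$.

1. If $\dim U=2$, then $\lim U=\fg_\alpha+\ep\fg_\alpha$.

2. If $U=K(e_\alpha,ce_\alpha)$ with $c\in1+t\OO$, then $\lim U\not\subseteq\ep\fg$. For
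$c=1$ we have $\lim U=\fg_\alpha$.

3. In all other cases $\lim U=\ep\fg_\alpha$.

\textsc{Proof.} The first statement is clear. If $c=1+td$ with $d\in\OO$, then by
\eqref{split}
$$
(e_\alpha,ce_\alpha)=\Big(1+\frac{td}{2}-\ep\,\frac d2\Big)e_\alpha ,
$$
which gives the second. Now let $U$ be any line. The module $U\cap D$ is generated by an
element $(a+\ep b)e_\alpha$, where $a,b\in\OO$ are not both in $u\OO$. If $a$ is
invertible, then $U$ is as in the second statement, with $c=(a-tb)/(a+tb)$. Otherwise $b$
is invertible and $\lim U=\ep\fg_\alpha$. \eop

\begin{center}
{\bf \S 3. Carriers with a regular element -- preliminary results.}
\end{center}

Let $\fp_+$ and $\fp_-$ be two parabolic subalgebras containing $\fh$. Write
$\fp_\pm=\fz_\pm\oplus\fs_\pm\oplus\fn_\pm$, where $\fn_\pm$ is the nilradical, and
$\fz_\pm$ and $\fs_\pm$ are the centre and the derived algebra of the Levi subalgebra
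containing $\fh$. Denote by $N_\pm$ and $\Lambda_\pm$ the sets of roots of $\fn_\pm$ and
$\fs_\pm$.

Suppose that $\theta:(\fs_+)_K\to(\fs_-)_K$ is an isomorphism that preserves
$\langle\,,\rangle$ and maps root spaces onto root spaces. The induced bijection
$\Lambda_+\to\Lambda_-$ is also denoted by $\theta$. Let $Z$ be a Lagrangian subspace of
$(\fz_+\oplus\fz_-)_K$. Put
\begin{equation}\label{BDW}
W=(\fn_+\oplus\fn_-)_K\ \oplus\ \{(x,\theta x)\mid x\in(\fs_+)_K\}\ \oplus\ Z .
\end{equation}
This subspace is isotropic and has dimension $\dim\fg$. Modulo the ideal
$(\fn_+\oplus\fn_-)_K$ of $(\fp_+\oplus\fp_-)_K$ it is the sum of the graph of an
isomorphism and a central subspace. So $W$ is a Lagrangian subalgebra.

The data $(\Lambda_+,\Lambda_-,\theta)$ form a Belavin--Drinfeld triple without the
nilpotency condition. Over an algebraically closed field, every Lagrangian subalgebra
becomes one of the form \eqref{BDW} after conjugating the two summands independently
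\cite{Kar,EL}. Such a conjugation need not preserve $D$, and then it changes the limit in
an uncontrolled way. The next theorem avoids this.

\medskip
{\bf Theorem 1.} Let $R$ be a solution with the pair $(\fq,\omega)$, and suppose that
$\fq$ contains a regular element $x_0\in\fh$. Then $R$ is a boundary solution if and only
if there are a non-zero $t\in u\OO$, a subalgebra $W$ of the form \eqref{BDW}, and a
cocycle $\omega'$ cohomologous to $\omega$, such that $\lim W=L(\fq,\omega')$ and
\begin{equation}\label{val}
(\theta\alpha)(x_0)=\alpha(x_0)\quad\text{for all }\alpha\in\Lambda_+ .
\end{equation}

\textsc{Proof.} The condition is sufficient by Lemmas 1 and 2. Let $R$ be a boundary
solution. By Lemma 1, $L(\fq,\omega)=\lim W$ for a Lagrangian subalgebra $W$. Since
$x_0\in\fq$, there is $\xi\in W\cap D$ with $\xi\equiv x_0$ modulo $\fg\otimes I$.

First we move $\xi$ into $\fh\otimes E$. Suppose that $\xi=\xi'+\sum_\alpha\eta_\alpha$,
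where $\xi'\in\fh\otimes E$ and $\eta_\alpha\in\fg_\alpha\otimes I^k$, $k\geq1$. Put
$Y=\sum_\alpha\alpha(x_0)^{-1}\eta_\alpha$. Modulo $\fg\otimes I^{k+1}$ we have
$$
\exp(\ad Y)\xi\equiv\xi+[Y,x_0]=\xi' .
$$
Repeating this for $k=1,2,\ldots$, we obtain a convergent product of automorphisms of $D$
that sends $\xi$ into $\fh\otimes E$ and does not change it modulo $\fg\otimes I$. All the
factors except the first act trivially on $D_0$, because $I^2\subseteq uE$. Replace $W$
and $\xi$ by their images. By Lemma 2, now $\lim W=L(\fq,\omega')$ with $\omega'$
cohomologous to $\omega$.

Put $W^0=W\cap(\fh\oplus\fh)_K$. For a root $\alpha$ let $\alpha_\pm$ be the linear
function $\alpha\circ\pi_\pm$ on $W^0$. The algebra $W^0$ acts on $(e_\alpha,0)$ with
weight $\alpha_+$ and on $(0,e_\alpha)$ with weight $\alpha_-$. We have $\xi\in W^0$ and
\begin{equation}\label{xi}
\alpha_\pm(\xi)\in\alpha(x_0)+u\OO ,
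\end{equation}
so all these weights are non-zero. Hence $W$ is the direct sum of $W^0$ and of weight
subspaces lying in the span of the root vectors. The latter are orthogonal to
$(\fh\oplus\fh)_K$. Therefore a vector of $(\fh\oplus\fh)_K$ that is orthogonal to $W^0$
is orthogonal to $W$, and so belongs to $W^0$.

If $\alpha_+=\beta_+$, then $(h_\alpha-h_\beta,0)$ is orthogonal to $W^0$. Thus it lies in
$W^0$ and is isotropic. Since the form is positive definite on $\fh_{\mathbb R}$, we get
$\alpha=\beta$. The same is true for the weights $\alpha_-$. Consequently, every non-zero
weight of $W^0$ in $\fg_K\oplus\fg_K$ occurs on at most one vector $(e_\alpha,0)$ and at
most one vector $(0,e_\beta)$. In particular,
$$
\pi_\pm(W)=\pi_\pm(W^0)\oplus\bigoplus_{\alpha\in P_\pm}(\fg_\alpha)_K
$$
for some sets $P_\pm\subseteq\Phi$. These sets are closed, since $\pi_\pm(W)$ are
subalgebras.

As $W$ is Lagrangian, $(e_\alpha,0)\in W$ if and only if $e_\alpha$ is orthogonal to
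$\pi_+(W)$, that is, if and only if $-\alpha\notin P_+$. It follows that
$P_+\cup(-P_+)=\Phi$. So $P_+$ is the set of roots of a parabolic subalgebra
$\fp_+\supseteq\fh$, and
$$
N_+=\{\alpha\mid(e_\alpha,0)\in W\}.
$$
Similarly, $P_-$ defines $\fp_-$, and $N_-=\{\alpha\mid(0,e_\alpha)\in W\}$.

Let $\alpha\in\Lambda_+=P_+\setminus N_+$. The subspace of $W$ of weight $\alpha_+$ has a
non-zero image under $\pi_+$ and does not contain $(e_\alpha,0)$. Hence it is a line
$K(e_\alpha,ce_\beta)$, where $c\neq0$, $\beta\in\Lambda_-$ and $\alpha_+=\beta_-$. By
\eqref{xi}, $\alpha(x_0)=\beta(x_0)$. By symmetry, $\alpha\mapsto\beta$ is a bijection from
$\Lambda_+$ onto $\Lambda_-$.

These lines generate a subalgebra $W_1\subseteq W$ that projects onto $(\fs_+)_K$ and onto
$(\fs_-)_K$. The set $\{x\mid(x,0)\in W_1\}$ is an ideal of $(\fs_+)_K$ containing no root
vector, so it is zero. The same holds for the second summand. Thus $W_1$ is the graph of an
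isomorphism $\theta$ that permutes the root spaces and satisfies \eqref{val}. It preserves
the form because $W_1$ is isotropic.

Finally, the orthogonal complement of $W_2=(\fn_+\oplus\fn_-)_K\oplus W_1$ is
$W_2\oplus(\fz_+\oplus\fz_-)_K$. Since $W$ is Lagrangian and contains $W_2$, it has the
form \eqref{BDW}. \eop

For $\lambda\in\CC^*$ denote by $\fg(\lambda)$ and $\fq(\lambda)$ the eigenspaces of
$\ad x_0$ in $\fg$ and $\fq$. For $A\subseteq\Phi$ put
$A(\lambda)=\{\alpha\in A\mid\alpha(x_0)=\lambda\}$.

\medskip
{\bf Corollary 1.} If $W$ is as in Theorem 1, then for all $\lambda\neq0$
\begin{equation}\label{dim}
|\Lambda_+(\lambda)|+|N_+(\lambda)|+|N_-(\lambda)|
=\dim\fq(\lambda)+\dim\fg(\lambda)-\dim\fq(-\lambda).
\end{equation}

\textsc{Proof.} By \eqref{val}, $W$ is graded by the eigenvalues of $\ad x_0$, and the
left-hand side is the dimension of the component of degree $\lambda$. The limit of this
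component maps onto $\fq(\lambda)$ with kernel $\ep(\fq^\perp\cap\fg(\lambda))$. The
dimension of the kernel is $\dim\fg(\lambda)-\dim\fq(-\lambda)$. \eop

\begin{center}
{\bf \S 4. The case of maximal rank.}
\end{center}

In this section $\fq$ is a subalgebra containing $\fh$. Let
$$
S=\{\alpha\mid\fg_\alpha\subseteq\fq\},\qquad S_r=S\cap(-S),\qquad S_n=S\setminus S_r .
$$
Then $\fq=\fm\oplus\fv$, where $\fm=\fh+\sum_{\alpha\in S_r}\fg_\alpha$ is a reductive
subalgebra and $\fv=\sum_{\alpha\in S_n}\fg_\alpha$ is a nilpotent ideal. Let
$\fz\subseteq\fh$ be the centre of $\fm$. We have $[\fq,\fq]=[\fm,\fm]\oplus\fv$ and
$\fq=\fz\oplus[\fq,\fq]$. Consider two conditions on $\fq$.

\medskip
(A) There is a homomorphism $\chi:\ZZ\Phi\to\CC^*$ such that
$$S_r=\{\alpha\in\Phi\mid\chi(\alpha)=1\}.$$

(B) There are $x_1,x_2\in\fh_{\mathbb R}\cap\fz$ such that
$$S_n=\{\alpha\in\Phi\mid\alpha(x_1)>0,\ \alpha(x_2)>0\}.$$

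Condition (A) says that $\fm$ is the centralizer of a semisimple element of the adjoint
group. Such subalgebras also occur in the study of Poisson homogeneous spaces with a
reductive stabilizer, see \cite{DO,KS}. Condition (B) says that $\fv$ is the intersection
of the nilradicals of two parabolic subalgebras containing $\fm$.

\medskip
{\bf Lemma 4.} Every 2-cocycle on $\fq$ is cohomologous to a cocycle $\omega$ with
$\omega(\fq,[\fq,\fq])=0$.

\textsc{Proof.} The action of $\fm$ on the space of cocycles is completely reducible, and
its action on cohomology is trivial. So every class contains an $\fm$-invariant cocycle
$\omega$. For $x\in\fm$ and $y,z\in\fq$ the cocycle identity gives
$$
\omega(x,[y,z])=\omega([x,y],z)+\omega(y,[x,z])=0 .
$$
Hence $\omega(\fm,[\fq,\fq])=0$, and in particular $\omega(\fv,[\fm,\fm])=0$. Also
$\omega(\fv,\fv)=0$, because $\omega$ is $\fh$-invariant and $S_n$ contains no pair of
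opposite roots. \eop

{\bf Lemma 5.} Let $\Lambda=\Phi\cap\mathbb QS_r$. If (B) holds, then $x_1$ and $x_2$ can
be chosen so that for each $i=1,2$ the roots vanishing on $x_i$ are exactly the roots in
$\Lambda$.

\textsc{Proof.} All roots of $\Lambda$ vanish on $\fz$. Take $v\in\fh_{\mathbb R}\cap\fz$
on which no other root vanishes. For a small $\delta>0$ put
$$
x_1'=x_1-\delta x_2+\delta^2v,\qquad x_2'=x_2-\delta x_1-\delta^2v .
$$
Let $\alpha\notin\Lambda$. If $\alpha(x_1)$ and $\alpha(x_2)$ are both non-zero, then
$\alpha(x_i')$ has the same sign as $\alpha(x_i)$. If at least one of them is zero, then
$\alpha(x_1')$ and $\alpha(x_2')$ are non-zero and have opposite signs. So $x_1',x_2'$
define the same set $S_n$. \eop

We can now prove the main result.

\medskip
{\bf Theorem 2.} Let $R$ be a solution of the classical Yang--Baxter equation on a complex
simple Lie algebra $\fg$, and let its carrier $\fq$ contain a Cartan subalgebra $\fh$. Then
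$R$ is a boundary solution if and only if $\fq$ satisfies (A) and (B).

\textsc{Proof.} Let $R$ be a boundary solution. Choose a regular element $x_0\in\fh$ on
which different roots take different values, and let $W$ be given by Theorem 1. By
\eqref{val}, $\Lambda_+=\Lambda_-$ and $\theta$ fixes every root. Denote this common set of
roots by $\Lambda_0$. Then $\theta e_\alpha=c(\alpha)e_\alpha$ for a homomorphism
$c:\ZZ\Lambda_0\to K^*$.

The algebra $W$ is the direct sum of $W\cap(\fh\oplus\fh)_K$ and the subspaces
$W^\alpha=W\cap(\fg_\alpha\oplus\fg_\alpha)_K$. A root $\alpha$ belongs to $S$ if and only
if $\lim W^\alpha\not\subseteq\ep\fg$. The subspace $W^\alpha$ is two-dimensional for
$\alpha\in N_+\cap N_-$ and is equal to $K(e_\alpha,c(\alpha)e_\alpha)$ for
$\alpha\in\Lambda_0$. For any other root it is $0$, $K(e_\alpha,0)$ or $K(0,e_\alpha)$. By
Lemma 3,
$$
S=(N_+\cap N_-)\ \cup\ \{\alpha\in\Lambda_0\mid c(\alpha)\in1+t\OO\}.
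$$
The second set is symmetric, while $-\alpha\notin S$ for $\alpha\in N_+\cap N_-$. Therefore
\begin{equation}\label{parts}
S_n=N_+\cap N_-,\qquad S_r=\{\alpha\in\Lambda_0\mid c(\alpha)\in1+t\OO\}.
\end{equation}
The elements of $\fh_{\mathbb R}$ that define $\fp_+$ and $\fp_-$ are annihilated by
$\Lambda_0\supseteq S_r$. This proves (B).

To prove (A), note that
$$
K^*/(1+t\OO)\cong\ZZ\times\CC^*\times(1+u\OO)/(1+t\OO).
$$
The last factor has no torsion, since for $a\in u\OO$ and $k\geq1$ the element
$(1+a)^k-1$ is the product of $a$ and a unit. So the image $\Gamma$ of $c(\ZZ\Lambda_0)$ in
$K^*/(1+t\OO)$ is a finitely generated abelian group with a cyclic torsion subgroup.

Since $\Lambda_0$ is generated by a subset of a base, we have
$\ZZ\Phi=\ZZ\Lambda_0\oplus M$ for a free abelian group $M$, and
$\Phi\cap\ZZ\Lambda_0=\Lambda_0$. The group $\Gamma\times M$ is again finitely generated
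with a cyclic torsion subgroup, so it can be embedded in $\CC^*$. Let $\chi$ be the
composition
$$
\ZZ\Phi=\ZZ\Lambda_0\oplus M\longrightarrow\Gamma\times M\longrightarrow\CC^* .
$$
By \eqref{parts}, the roots in the kernel of $\chi$ are exactly the roots of $S_r$. This
proves (A).

Conversely, let (A) and (B) hold. By Lemmas 1, 2 and 4, it suffices to show that
$(\fq,\omega)$ is deformable for every cocycle $\omega$ with $\omega(\fq,[\fq,\fq])=0$. The
Killing form is non-degenerate on $\fz$, and $\fz$ is orthogonal to $[\fq,\fq]$. Define a
skew-symmetric operator $B$ on $\fz$ by $\langle Bx,y\rangle=\omega(x,y)$. Then
\begin{equation}\label{Lq}
L(\fq,\omega)=\{x+\ep Bx\mid x\in\fz\}\ \oplus\ [\fq,\fq]\ \oplus
\bigoplus_{-\alpha\notin S}\ep\fg_\alpha .
\end{equation}

Choose $x_1,x_2$ as in Lemma 5, and let $\fp_+$ and $\fp_-$ be the parabolic subalgebras
defined by them. We have $\Lambda_+=\Lambda_-=\Lambda$, $\fz_+=\fz_-=\fz$ and
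$N_+\cap N_-=S_n$. Moreover, $\fh\cap\fs_+=\fh\cap[\fq,\fq]$, because both spaces are
spanned by the $h_\alpha$ with $\alpha\in S_r$. Put $t=u$. Let $\theta$ be the automorphism
of $\fs_+$ that is trivial on $\fh\cap\fs_+$ and sends $e_\alpha$ to
$\chi(\alpha)e_\alpha$. Finally, put
$$
Z=\{x+\ep Bx\mid x\in\fz_K\}=\{(x+tBx,\ x-tBx)\mid x\in\fz_K\}.
$$
This subspace is Lagrangian in $(\fz\oplus\fz)_K$, since $B$ is skew-symmetric.

Let $W$ be the Lagrangian subalgebra \eqref{BDW} with these data. The limit of
$W\cap(\fh\oplus\fh)_K$ is
$$
\{x+\ep Bx\mid x\in\fz\}\oplus(\fh\cap[\fq,\fq]).
$$
The subspace $W^\alpha$ is two-dimensional for $\alpha\in S_n$, is zero for
$\alpha\in-S_n$, and is a line otherwise. By (A), this line is of the form
$K(e_\alpha,ce_\alpha)$ with $c\in1+t\OO$ exactly when $\alpha\in S_r$, and then $c=1$. So
Lemma 3 gives
$$
\lim W^\alpha=\left\{
\begin{array}{ll}
\fg_\alpha+\ep\fg_\alpha,&\alpha\in S_n,\\
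\fg_\alpha,&\alpha\in S_r,\\
0,&\alpha\in-S_n,\\
\ep\fg_\alpha,&\alpha\notin S\cup(-S).
\end{array}\right.
$$
Comparing this with \eqref{Lq}, we conclude that $\lim W=L(\fq,\omega)$. \eop

{\bf Corollary 2.} 1. A solution with a solvable carrier of maximal rank is a boundary
solution if and only if the carrier is the intersection of two Borel subalgebras.

2. Every solution whose carrier is the intersection of two parabolic subalgebras is a
boundary solution.

\textsc{Proof.} In the first case $S_r=\emptyset$, so (A) holds. By Lemma 5, (B) means that
$S$ is the intersection of two systems of positive roots.

In the second case the carrier contains a Cartan subalgebra $\fh$, and
$$S=\{\alpha\mid\alpha(y_1)\geq0,\ \alpha(y_2)\geq0\}$$
for some $y_1,y_2\in\fh_{\mathbb R}$. Then $S_r$ consists of the roots vanishing on both
$y_1$ and $y_2$. Condition (A) holds for $\chi(\alpha)=\exp\alpha(y)$, where $y$ is a
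generic real combination of $y_1$ and $y_2$. Condition (B) holds for $x_1=y_1+\delta y_2$
and $x_2=y_2+\delta y_1$ with a small $\delta>0$. \eop

The second statement includes the parabolic carriers considered in \cite{GG,J1,J2}. Those
papers also determine the Belavin--Drinfeld component whose closure contains the solution;
we do not discuss this question.

Now let $\fg=\fsl_n$, let $\fh$ consist of diagonal matrices, and let $e_{ij}$ be the matrix
units. For $\fq\supseteq\fh$ write $i\preceq j$ if $i=j$ or $e_{ij}\in\fq$. This is a
preorder on $\{1,\ldots,n\}$. Denote by $P(\fq)$ the partially ordered set of its
equivalence classes. A partially ordered set has \emph{dimension at most two} if its order
is the intersection of two linear orders \cite{DM}.

\medskip
{\bf Corollary 3.} A solution on $\fsl_n$ with a carrier $\fq\supseteq\fh$ is a boundary
solution if and only if $P(\fq)$ has dimension at most two.

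\textsc{Proof.} Here $\fm$ is the centralizer of a diagonal matrix whose entries are
constant on the classes and different on different classes. So (A) holds, and
$\Phi\cap\mathbb QS_r=S_r$. By Lemma 5, (B) means that there are two injective real
functions on $P(\fq)$ such that $a\prec b$ if and only if both functions are greater at $a$
than at $b$. \eop

{\bf Example 1.} Let $\alpha,\beta$ be orthogonal long roots of $\mathfrak{sp}_4$. The
element $h_\alpha\wedge e_\alpha+h_\beta\wedge e_\beta$ is a solution with $S_r=\emptyset$
and $S_n=\{\alpha,\beta\}$. The root $(\alpha+\beta)/2$ is positive wherever $\alpha$ and
$\beta$ are, so (B) fails. Hence this is not a boundary solution.

\medskip
{\bf Example 2.} Let $\fq\subset\fsl_7$ be spanned by $\fh$ and the elements $e_{7,i}$,
$e_{i+3,i}$, $i=1,2,3$. These root vectors commute, and their roots form a basis of $\fh^*$.
So $\fq$ is a direct sum of six non-abelian two-dimensional algebras and carries solutions.

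Suppose that the order of $P(\fq)$ is the intersection of two linear orders $<'$ and $<''$.
The elements $1,2,3$ are pairwise incomparable, so we may assume that $1<'2<'3$ and
$3<''2<''1$. From $5\prec2$ we get $5<'3$ and $5<''1$. Since $5$ is incomparable with $1$ and
with $3$, it follows that $3<''5$ and $1<'5$. As $7\prec1$ and $7\prec3$, we obtain
$7\prec5$, which is false. Thus no solution with carrier $\fq$ is a boundary solution.

\begin{center}
{\bf \S 5. Jordanian solutions and the case of $\fsl_3$.}
\end{center}

If $[x,y]=y\neq0$, then $x\wedge y$ is a solution, usually called Jordanian. Fix a base $\Pi$
of $\Phi$. Let $e=\sum_{\alpha\in\Pi}e_\alpha$, and define $x_0\in\fh$ by $\alpha(x_0)=1$ for
all $\alpha\in\Pi$. Then $[x_0,e]=e$, and we call $x_0\wedge e$ the \emph{principal Jordanian
solution}.

\medskip
{\bf Theorem 3.} If the rank of $\fg$ is at least two, then the principal Jordanian solution
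is not a boundary solution. Consequently, all solutions on $\fg$ are boundary solutions if
and only if $\fg\cong\fsl_2$.

\textsc{Proof.} Suppose that $x_0\wedge e$ is a boundary solution. Its carrier
$\fq=\CC x_0+\CC e$ contains the regular element $x_0$. Take $W$ as in Theorem 1.

Let $\alpha\in\Pi$. If $-\alpha\in N_+\cup N_-$, then $W$ contains $(e_{-\alpha},0)$ or
$(0,e_{-\alpha})$. By Lemma 3, $\ep e_{-\alpha}\in\lim W$, so $e_{-\alpha}\in\fq^\perp$. This
is impossible, since $\langle e_{-\alpha},e\rangle\neq0$. Hence both $\fp_+$ and $\fp_-$
contain $e_\alpha$ for all $\alpha\in\Pi$, and so they contain the standard Borel subalgebra.

Now equality \eqref{dim} with $\lambda=1$ takes the form
$$
|\Pi|+|N_-(1)|=1+|\Pi| .
$$
So $\fp_-\neq\fg$. Then also $\fp_+\neq\fg$, because $|\Lambda_+|=|\Lambda_-|$. The highest
root $\gamma$ is a root of the nilradical of every proper standard parabolic subalgebra.
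Therefore $\gamma\in N_+\cap N_-$, and Lemma 3 gives $e_\gamma\in\fq$. This is possible only
if the rank of $\fg$ is one.

The carrier of any solution on $\fsl_2$ is a Borel subalgebra, and Corollary~2 applies. \eop

The solutions on $\fsl_3$ are listed in \cite{GG2}, but we will not need the list. Let
$\fb=\fh\oplus\fn$ be the algebra of upper triangular matrices in $\fsl_3$, and let
$\alpha_1,\alpha_2$ be the roots of $e_{12},e_{23}$. The root of $e_{ij}$ will also be denoted
by $ij$.

\medskip
{\bf Lemma 6.} Let $\fg=\fsl_3$, and let $H\in\fh$ satisfy $\langle H,H\rangle\neq0$. Let
$\fn_+$ and $\fn_-$ be the nilradicals of any two Borel subalgebras containing $\fh$. Then the
pair $(\fq,0)$, where $\fq=\CC H+(\fn_+\cap\fn_-)$, is deformable.

\textsc{Proof.} Let $H'\in\fh$ be a non-zero element orthogonal to $H$. Put $t=u$, and take
the subalgebra \eqref{BDW} with $\fs_\pm=0$ and $Z=K(H,H)+K(H',-H')$. By \eqref{split},
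$\lim Z=\CC H+\CC\ep H'$. Together with Lemma 3 this gives
$\lim W=\fq+\ep\fq^\perp=L(\fq,0)$. \eop

{\bf Theorem 4.} A solution on $\fsl_3$ fails to be a boundary solution if and only if, up to
an automorphism of $\fsl_3$, one of the following holds.

1. It is the principal Jordanian solution.

2. Its carrier is $\CC(e_{33}-e_{22})+\fn$, and its cocycle satisfies
$\omega(e_{12},e_{13})\neq0$.

An example of the second kind is $(e_{22}-e_{33})\wedge e_{23}+e_{12}\wedge e_{13}$.

\textsc{Proof.} The first case is covered by Theorem 3. Suppose that a solution of the second
kind is a boundary solution, and apply Theorem 1 with $x_0=e_{33}-e_{22}$. On $x_0$ the roots
$12$ and $31$ take the value $1$, the roots $13$ and $21$ take the value $-1$, and the root $23$
takes the value $-2$. The right-hand side of \eqref{dim} is equal to $2$ both for $\lambda=-2$
and for $\lambda=1$.

If $23\in\Lambda_+$, then $23\in\Lambda_-$ by \eqref{val}, and the left-hand side of \eqref{dim}
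for $\lambda=-2$ is $1$. So $23\notin\Lambda_+$, and \eqref{dim} gives $23\in N_+\cap N_-$.

If $\Lambda_+\neq\emptyset$, then $\fp_\pm$ are maximal parabolic subalgebras, and each of
$N_\pm$ is $\{13,23\}$ or $\{21,23\}$. In this case the left-hand side of \eqref{dim} for
$\lambda=1$ is $1$, a contradiction.

If $\Lambda_+=\emptyset$, then $W$ and $\lim W=L(\fq,\omega')$ are graded by the roots. Hence
$L(\fq,\omega')$ contains $e_{12}+\ep ce_{12}$ for some $c\in\CC$, and so
$\omega'(e_{12},e_{13})=0$. But $e_{12}$ and $e_{13}$ commute, so that
$\omega'(e_{12},e_{13})=\omega(e_{12},e_{13})\neq0$. This is again a contradiction.

It remains to show that every other solution $R$ is a boundary solution. A partially ordered set
with at most three elements has dimension at most two. So by Corollary 3 we may assume that the
carrier $\fq$ contains no Cartan subalgebra.

An irreducible subalgebra of $\fsl_3$ is semisimple, so it is $\fsl_3$ or has dimension $3$.
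Since $\dim\fq$ is even, $\fq$ lies in a maximal parabolic subalgebra $\fp$, and $\dim\fq$ is $2$
or $4$. If $\fq$ is not solvable, then it contains a maximal semisimple subalgebra
$\fs\cong\fsl_2$ of $\fp$. As $\fp=\fs\oplus\CC\oplus\CC^2$ as an $\fs$-module, $\fq$ is then a
Levi subalgebra of $\fp$ and contains a Cartan subalgebra. Hence we may assume that
$\fq\subseteq\fb$.

If $\fq+\fn=\fb$, then after a conjugation by $\exp\fn$ the algebra $\fq$ contains a regular
element of $\fh$. Then $\fq=(\fq\cap\fh)\oplus(\fq\cap\fn)$, and $\fq\supseteq\fh$, which was
excluded. So $\fq+\fn\neq\fb$.

Let $\dim\fq=4$. Then $\fq=\CC H+\fn$ with $0\neq H\in\fh$. A skew-symmetric form $\omega$ on
$\fq$ is a cocycle if and only if
$$
\omega(H,e_{13})=(\alpha_1+\alpha_2)(H)\,\omega(e_{12},e_{23}),
$$
$$
(2\alpha_1+\alpha_2)(H)\,\omega(e_{12},e_{13})=0,\qquad
(\alpha_1+2\alpha_2)(H)\,\omega(e_{23},e_{13})=0 .
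$$
If $\omega(e_{12},e_{13})\neq0$, then $H$ is proportional to $e_{33}-e_{22}$, and we are in the
second case of the theorem. If $\omega(e_{23},e_{13})\neq0$, we come to the same case by an
automorphism that interchanges the simple roots.

The remaining pairs $(H,\omega)$ are parametrized by $H\neq0$ and the three numbers
$\omega(H,e_{12})$, $\omega(H,e_{23})$, $\omega(e_{12},e_{23})$. Those with non-degenerate
$\omega$ form an irreducible variety, on which $R$ depends continuously. The pairs with
$\alpha_1(H)\alpha_2(H)\langle H,H\rangle\neq0$ are dense in it, and for them $\omega$ is a
coboundary. These pairs give boundary solutions by Lemmas 1, 2 and 6, with $\fn_+=\fn_-=\fn$.
Hence all the remaining pairs give boundary solutions.

Let $\dim\fq=2$, so that $R=x\wedge y$. If $[x,y]=0$, then $(x,y)$ is a limit of simultaneously
diagonalizable pairs of matrices \cite{MT}, which can be taken to have zero trace. So $R$ is a
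limit of solutions carried by Cartan subalgebras, and it is a boundary solution.

Otherwise we may assume that $[x,y]=y$. Then $y$ is nilpotent, and up to conjugation $y=e$ or
$y=e_{13}$. Let $y=e$, and let $x_0$ be as in Theorem 3. Then $x-x_0$ lies in the centralizer
$\CC e+\CC e_{13}$ of $e$. This centralizer is abelian, and $\ad x_0$ is invertible on it. Hence
$x=\exp(\ad v)x_0$ for some $v$ commuting with $e$, and $R$ is conjugate to the principal
Jordanian solution.

Finally, let $y=e_{13}$. Then $x$ lies in the affine space
$$\{H+v\mid H\in\fh,\ (\alpha_1+\alpha_2)(H)=1,\ v\in\fn\}.$$
It suffices to consider its dense subset where $H$ is regular and $\langle H,H\rangle\neq0$. The
group $\exp\fn$ fixes $e_{13}$ and moves such an element $x$ to $H$. Every cocycle on
$\CC H+\CC e_{13}$ is a coboundary. It remains to apply Lemmas 1, 2 and 6 with
$N_+=\{21,13,23\}$ and $N_-=\{13,32,12\}$. \eop

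\renewcommand{\refname}{\begin{center} References \end{center}}
\end{document}
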